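# On Schrödinger equations with a complete family of product solutions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, locally and for every $n$, all $(1+n)$-dimensional Schrödinger equations with an electromagnetic field that have a complete family of product solutions in some moving coordinate system. The factors are not assumed to satisfy ordinary differential equations or to depend on separation constants, and the coordinates need not be orthogonal. Completeness alone is shown to force a Stäckel normal form, for an arbitrary time-dependent Riemannian metric. In Euclidean space we then give all the coordinate systems and potentials explicitly. For $n=3$ they make up twenty-three families, among them the eleven of Zhdanov and Zhalij. The same list describes the separable Hamilton–Jacobi equations.

## I. Introduction

Many problems of quantum mechanics are solved by finding enough products of functions of one variable to expand an arbitrary state. We ask when this is possible for the Schrödinger equation (SE)

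$$\left(i\partial_t+(\nabla+i\vec A)^2-A_0\right)\psi=0,\qquad \vec x\in\mathbf R^n, \tag{1}$$

with smooth real potentials $A_0(t,\vec x)$, $\vec A(t,\vec x)$. The products have the form

$$\psi=Q(t,\vec x)\,\varphi_0(t)\prod_{a=1}^n\varphi_a\big(\omega_a(t,\vec x)\big). \tag{2}$$

The real coordinates $t,\omega_1,\dots,\omega_n$ and the nonvanishing complex factor $Q$ are common to all of them. All functions are smooth.

Eisenhart [2] derived the eleven orthogonal separable coordinate systems of $\mathbf R^3$ from the Stäckel and Robertson conditions. Kalnins and Miller [3] found those of $\mathbf R^n$, and closed formulas are given in [4]. General theories of separation were developed by Shapovalov [5] and Koornwinder [6], and for the stationary Hamilton–Jacobi equation with a vector potential by Benenti, Chanu and Rastelli [7].

For the time-dependent equation, Shapovalov and Sukhomlin [8] obtained separable potentials in three dimensions. Kalnins and Miller [9] developed $R$-separation on Riemannian manifolds with time-dependent potentials, and showed how to obtain the $R$-separable coordinates of the $n$-sphere and of $\mathbf R^n$. Zhdanov and Zhalij [1] classified the equations (1) with $n=3$ whose three spatial factors satisfy second-order separation equations. They found eleven classes, all with a spatially uniform magnetic field, and observed that first-order separation equations admit further fields.

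Each of these works prescribes how the products arise. They solve ordinary differential equations of a given type, or depend on separation constants subject to a rank condition, or are joint eigenfunctions of commuting operators. Zhalij [10], treating the Pauli equation, notes that a wider definition might bring in new coordinates and potentials.

Here we keep only the Ansatz (2) and require the products to be complete, in a sense weaker than spanning $L^2$. The family may be countable and have no visible structure. Theorem 1 derives from this assumption a normal form of the kind obtained in [5, 9] from a definition of separability. Theorem 2 gives the resulting list in $\mathbf R^n$. It removes from Theorems 1 and 2 of [1] the restriction on the dimension and every hypothesis about separation equations and constants.

Section II establishes the normal form. Section III contains the Euclidean classification, and Section IV transfers it to the Hamilton–Jacobi equation.

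## II. Complete families of product solutions

We call a family of functions of $(t,\vec x)$ **complete** if no nonzero linear differential operator $\sum_\alpha l_\alpha(t,\vec x)\partial_x^\alpha$, with smooth coefficients on an open subset, annihilates all its members there.

A family that spans a dense subspace of $L^2$, or of $L^2_{\rm loc}$, at each time is complete, because a linear differential equation passes to distributional limits. A count of parameters would not be a substitute. For example, the harmonic functions separated in toroidal coordinates give a five-parameter family of solutions (2) of the free SE, and $\Delta$ annihilates all of them.

In the coordinates $t,\omega$, and after conjugation by $Q$, equation (1) becomes $P\psi=0$ with

$$P=i\partial_t+P_1,\qquad P_1=\sum g^{ab}\partial_a\partial_b+\sum\beta^a\partial_a+\beta^0. \tag{3}$$

In this section $(g^{ab})$ is any real positive definite matrix and $\beta^a,\beta^0$ are any complex functions of $t,\omega$. We suppose that $P\psi=0$ has a complete family of solutions $\varphi_0(t)\Phi$, where $\Phi=\prod\varphi_a(\omega_a)$. There is no summation convention. The index $\mu$ runs from $0$ to $n$, and $\partial_0=\partial_t$.

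Put $u_a=\varphi_a'/\varphi_a$ and $s_a=u_a'$. The equation reads $i\varphi_0'/\varphi_0+\mathcal E=0$, where

$$\mathcal E=\sum g^{aa}s_a+\mathcal H,\qquad \mathcal H=G+\sum\beta^au_a+\beta^0,\qquad G=\sum g^{ab}u_au_b .$$

We also write

$$p^a=\sum_b g^{ab}u_b,\qquad \pi_a=\frac{2p^a+\beta^a}{2g^{aa}} .$$

The linear forms $p^a$ are independent, and $\pi_a-u_a$ does not contain $u_a$.

On expressions in $u,s$, let $\partial_\mu$ differentiate only the coefficients, and let $D_\mu$ be the total derivative. Then

$$D_\mu u_a=\delta_{\mu a}s_a,\qquad D_\mu s_a=0\quad(\mu\ne a), \tag{4}$$

and $D_a\mathcal E=0$ gives

$$g^{aa}(D_as_a+2\pi_as_a)+\partial_a\mathcal E=0. \tag{5}$$

Divide (5) by $g^{aa}$, apply $D_\mu$ with $\mu\neq a$, and use (5) for the index $\mu$. The result is

$$2g^{aa}(D_\mu\pi_a)s_a+2g^{\mu\mu}(\partial_a\pi_\mu)s_\mu+S_{a\mu}\mathcal E=0, \tag{6}$$

where

$$S_{a\mu}=\partial_a\partial_\mu-(\partial_\mu\ln g^{aa})\partial_a-(\partial_a\ln g^{\mu\mu})\partial_\mu .$$

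For $\mu=0$ the terms containing $g^{\mu\mu}$ are omitted.

**1. Algebraic relations among the products.**

Fix a nonempty open set, and a maximal filter $\mathcal U$ of its nonempty open subsets. Let $K$ be the ring of smooth complex functions defined on members of $\mathcal U$, two being identified if they agree on a member.

The ring $K$ is a field. Indeed, either $\{f\ne0\}$ meets every member and so belongs to $\mathcal U$, or $f$ vanishes on some member. Finitely many identities in $K$ hold simultaneously on a nonempty open subset.

Formulas (4), (5) define derivations $D_\mu$ of the polynomial ring $K[u,s]$. Let $I$ consist of the polynomials for which there is a member of $\mathcal U$ on which they vanish for every $\psi$ of the family, wherever $\psi\ne0$. This ideal is radical and stable under the $D_\mu$, which commute modulo $I$. Its finitely many minimal primes $\mathfrak p$ are therefore also stable.

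For $\mathcal L\in K[\partial_1,\dots,\partial_n]$, the quotient $\mathcal L\Phi/\Phi$ is a polynomial in $u,s$. The operators for which it lies in a given $\mathfrak p$ form a left ideal. By completeness, these left ideals have zero intersection. But $K[\partial_1,\dots,\partial_n]$ is an Ore domain, so finitely many nonzero left ideals have nonzero intersection. Hence one of them is zero, and we fix the corresponding $\mathfrak p$.

Thus, in the fraction field $M$ of $K[u,s]/\mathfrak p$,

$$\text{the elements }\ \partial^\alpha\Phi/\Phi,\quad\alpha\in\mathbf N^n,\ \text{ are linearly independent over }K. \tag{7}$$

We now regard the $\varphi_a$ as symbols adjoined to $M$, with $D_\mu\varphi_a=\delta_{\mu a}u_a\varphi_a$. Give $u_a$ weight 1 and $s_a$ weight 2, and let $f^{\rm top}$ denote the part of highest weight of $f$.

**Lemma 1.** *If $0\neq f\in\mathfrak p$, then $f^{\rm top}(u,0)=0$ identically.*

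**Proof.** Suppose $q(u)=f^{\rm top}(u,0)\ne0$. We shall compactify the set of solutions and contradict (7) by counting sections of a line bundle.

*The compactification.* Pass to a finite extension of $M$ containing the nonzero elements

$$A_{aj}=(\varphi_a^{(j)}/\varphi_a)^{1/j},\qquad B_{aj}=(\varphi_a^{(j)}/\varphi_a')^{1/(j-1)},\qquad j=2,3.$$

Choose a projective variety $Y$ over $K$ with this function field, on which all ratios of the elements $1,u_a,A_{aj},B_{aj}$ are morphisms to $\mathbf P^1$. At a given point write $v\preceq v'$ if $v/v'$ is regular there. Any two of the listed elements are comparable. So, locally and up to units, we can define

$$\hbar^{-1}=\max\Big(1,\ \max_{a,j}\min(A_{aj},B_{aj})\Big),\qquad r_a=\max(1,\hbar u_a),\qquad w_{aj}=\frac{\hbar^j\varphi_a^{(j)}}{r_a\varphi_a}\quad(j\ge0).$$

Let $Y_\infty$ and $R$ be the Cartier divisors with local equations $\hbar$ and $\prod r_a^{-1}$.

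The functions $w_{a0},w_{a1}$ are regular, and one of them, say $w_{a\varepsilon_a}$, is a unit. For $j=2,3$ we have

$$r_aw_{aj}=(\hbar A_{aj})^j=(\hbar B_{aj})^{j-1}\hbar u_a .$$

Hence $w_{a2},w_{a3}$ are regular, and

$$\text{at each point of }Y_\infty\text{ some }w_{a2}\text{ or }w_{a3}\text{ is a unit.} \tag{8}$$

Applying $\partial^\varepsilon$ to $P_1\Phi=\mathcal E\Phi$ shows that $\hbar^2\mathcal E$ is regular. Next apply $\partial_a^{j-2}\prod_{b\ne a}\partial_b^{\varepsilon_b}$ to $(g^{aa})^{-1}(P_1-\mathcal E)\Phi=0$. This expresses $w_{aj}\prod_{b\ne a}w_{b\varepsilon_b}$ as a polynomial in $\hbar$, $\hbar^2\mathcal E$, the $w_{aj'}$ with $j'<j$, and the $w_{bj'}$ with $b\neq a$, $j'\le3$. By induction all $w_{aj}$ are regular. Consequently

$$\partial^\alpha\Phi/\Phi\in H^0\big(Y,\mathcal O(R+NY_\infty)\big)\qquad\text{for }|\alpha|\le N. \tag{9}$$

*Solutions at infinity.* Let $Z$ be any integral closed subscheme of $Y_\infty$. Over its function field, form the nonzero power series $\bar\varphi_a=\sum_jw_{aj}x_a^j/j!$ in formal variables $x_a$.

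Consider the identities $(P_1-\mathcal E)\Phi=0$ and $f(u,s)=0$, the latter cleared of denominators. Differentiate them any number of times, rewrite them in terms of the $w_{aj}$, and restrict to $Z$. Terms of lower weight, and terms in which a coefficient was differentiated, carry a factor $\hbar$ and disappear. We obtain

$$\Big(\sum g^{ab}\frac{\partial^2}{\partial x_a\partial x_b}-E\Big)\prod\bar\varphi_a=0,\qquad f^{\rm top}(\bar u,\bar s)=0. \tag{10}$$

Here all coefficients are constant in $x$, $E=\hbar^2\mathcal E|_Z$, $\bar u_a=\bar\varphi_a'/\bar\varphi_a$ and $\bar s_a=\bar u_a'$.

Differentiate the first equation $\varepsilon_b$ times in each $x_b$, $b\ne a$, and put these $x_b$ equal to zero. This shows that $\bar\varphi_a$ satisfies a monic second-order equation whose coefficients are constant in $x_a$ and regular near any prescribed point of $Z$. So $\bar\varphi_a$ is a combination of two exponentials, or an exponential times a polynomial of degree at most one.

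For each $a$ choose an exponent $k_a$ that occurs in $\bar\varphi_a$. Let $Z'$ be the normalization of $Z$ in the field generated by the $k_a$. The $k_a$ are integral over the local rings of $Z$, and replacing $\hbar$ by $c\hbar$ multiplies them by $c$. They are therefore global sections of the pullback of $\mathcal O(Y_\infty)$ to $Z'$.

Every choice of occurring exponents satisfies $G(k)=E$. If $\bar\varphi_a$ has a second exponent, it must thus be $k_a'=k_a-2p^a(k)/g^{aa}$. Otherwise put $k_a'=k_a$. In both cases

$$(d/dx_a-k_a)(d/dx_a-k_a')\bar\varphi_a=0 .$$

At a common zero of $k_1,\dots,k_n$ all $\bar\varphi_a''$ would vanish, contrary to (8). Hence $k$ defines a morphism $Z'\to\mathbf P^{n-1}$ under which $\mathcal O(1)$ pulls back to $\mathcal O(Y_\infty)$.

Each $\bar u_a$ has one of the three forms

$$k_a,\qquad \frac{k_a+k_a'\tau_a}{1+\tau_a}\ \text{ with }\ \tau_a=ce^{(k_a'-k_a)x_a},\qquad k_a+\tau_a\ \text{ with }\ \tau_a=\frac1{x_a+c}.$$

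The $\tau_a$ that occur are algebraically independent, and $\bar s_a$ is a rational function of $\tau_a$ vanishing at $\tau_a=0$. Putting all $\tau_a=0$ in (10) gives $q(k)=0$.

*The count.* If $n=1$, the set $\{q=0\}\subset\mathbf P^0$ is empty. Then $Y_\infty$ is empty, and (9) contradicts (7).

Let $n\ge2$. Since $Z'$ maps into a hypersurface of $\mathbf P^{n-1}$, the projection formula gives

$$h^0(Z,\mathcal O(jY_\infty))\le h^0(Z',\mathcal O(jY_\infty))=O(j^{n-2}).$$

Every coherent sheaf on a Noetherian scheme has a finite filtration whose quotients are ideal sheaves on integral closed subschemes [11]. Therefore $h^0(Y_\infty,\mathcal O(R+jY_\infty))=O(j^{n-2})$. Summing the restriction sequences for $j\le N$ yields

$$h^0(Y,\mathcal O(R+NY_\infty))=O(N^{n-1}).$$

By (7) and (9) this dimension is at least $\binom{N+n}{n}$, a contradiction. ▷

**2. Formal high-frequency solutions.**

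Lemma 1 allows us to extract a formal WKB solution in which $u_1,\dots,u_n$ are free. The argument is an algebraic version of the construction of a formal centre manifold.

**Lemma 2.** *There are formal series $s_a=s_a^{(1)}+s_a^{(0)}+s_a^{(-1)}+\cdots$, with $s_a^{(j)}\in K(u)$ homogeneous of degree $j$ in independent variables $u$, that satisfy (4), (5) with $D_0=\partial_t$ and $D_a=\partial_a+s_a\,\partial/\partial u_a$.*

**Proof.** Now let $\hbar$ be an indeterminate. Consider the $K$-subalgebra of $M[\hbar]$ generated by $\hbar$, $U_a=\hbar u_a$ and $X_a=\hbar^2s_a$. Its relations are generated by the homogenizations of elements of $\mathfrak p$. By Lemma 1 they all lie in $(\hbar,X)$, so this ideal is prime with quotient $K[U]$.

Localize at it and complete. We get a complete Noetherian local ring $B$ with coefficient field $K(U)$ and maximal ideal $\mathfrak m=(\hbar,X)$, in which $\hbar$ is not a zero divisor. The commuting derivations $\delta_\mu=\hbar D_\mu$ act on $B$ and kill $\hbar$. Moreover

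$$\delta_aB\subset(\hbar,X_a),\qquad \delta_aX_a\equiv\lambda X_a \pmod\hbar,\qquad \lambda=-2p^a(U)/g^{aa}.$$

Fix $a$ and write $\delta=\delta_a$. We construct a nonzero quotient of $B$ with all these properties in which $X_a\in(\hbar)$.

Start from $\xi_1=X_a$ and $\lambda_1=\lambda$. If $\delta\xi_j=\lambda_j\xi_j+\hbar^jc_j$, put $\xi_{j+1}=\xi_j+\hbar^jc_j/\lambda_j$. Since $\delta(c_j/\lambda_j)\in(\hbar,\xi_{j+1})$, the same relation holds for $j+1$, with $\lambda_{j+1}\equiv\lambda_j\pmod{\hbar^j}$. In the limit,

$$\delta\xi=\Lambda\xi,\qquad \xi\equiv X_a,\quad\Lambda\equiv\lambda\pmod\hbar .$$

The ideal $(\xi)$ is stable under each $\delta_\mu$. Indeed, $\eta=\delta_\mu\xi$ satisfies $\delta\eta=\Lambda\eta$ in $B/(\xi)$. In that ring $\delta$ maps $(\hbar^j)$ into $(\hbar^{j+1})$ for every $j\ge 0$, so $\eta=0$ there by Krull's intersection theorem.

Next, $\hbar$ is not nilpotent modulo $\xi$. If $\hbar^N=\xi c$, then $\xi$ is not a zero divisor, and applying $\delta$ gives $\delta c=-\Lambda c$. As $\delta B\subset\mathfrak m$, the derivation $\delta$ induces a $K(U)$-linear map of ${\rm gr}_{\mathfrak m}B$. This space is spanned by monomials in $\hbar$, $\xi$ and the $X_b$, $b\ne a$, which have eigenvalues $j\lambda$ with $j\ge0$. The initial form of $c$ would have eigenvalue $-\lambda$, which is impossible.

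The required quotient is $B/(\xi)$ modulo its $\hbar$-power torsion. After doing this for $a=1,\dots,n$, the maximal ideal is $(\hbar)$ and the ring is $K(U)[[\hbar]]$. Thus $s_a=\hbar^{-2}X_a=\sum_{j\le1}\hbar^{-j}s_a^{(j)}(U)$. Equation (5), written as

$$-2p^as_a=g^{aa}D_as_a+\beta^as_a+\sum_c(\partial_ag^{cc})s_c+\partial_a\mathcal H, \tag{11}$$

determines $p^as_a^{(j)}$ from the terms with indices greater than $j$. Induction shows that $s_a^{(j)}$ is homogeneous of degree $j$. ▷

**Lemma 3.** *For the series of Lemma 2 there is a set $S\subset\{1,\dots,n\}$ such that:*

1. *for $b\notin S$, $s_b$ is an affine function of the $u_c$, $c\notin S$, with real linear part;*
2. *$g^{ab}=0$ for distinct $a,b\in S$;*
3. *$D_\mu\pi_a=0$ for $a\in S$ and $\mu\ne a$;*
4. *no nontrivial $K$-linear combination of the $s_a$, $a\in S$, is a polynomial in $u$.*

**Proof.** By (11), the terms of the series can have poles only on the hyperplanes $p^a=0$. Let $S$ consist of those $a$ for which such a pole occurs in some series, and let $e_a$ be the highest degree in which it occurs.

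Again by (11), in degree $e_a$ this pole is simple and occurs only in $s_a$. This proves assertion 4.

Put $\sigma_b=s_b^{(1)}=-\partial_bG/(2p^b)$. Following Levi-Civita [12], call $b$ of the *first class* if $\sigma_b$ is a polynomial, and of the *second class* otherwise. Indices outside $S$ are of the first class.

**Step 1.** Let $a\in S$ and $b\ne a$. In the part of degree $e_a$ of $D_as_b=0$, the only term that can be singular on $p^a=0$ is $s_a^{(e_a)}\partial\sigma_b/\partial u_a$. If $b$ is of the first class, it follows that $\sigma_b$ does not contain $u_a$. The coefficient of $u_a^2$ in $\partial_bG=-2p^b\sigma_b$ then gives

$$\partial_bg^{aa}=0\qquad(a\in S,\ b\ne a\text{ of the first class}). \tag{12}$$

So the equations (11) with indices outside $S$ form a closed recursion. Its solution can have poles only on $p^b=0$ with $b\notin S$, and hence has none. This proves assertion 1.

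It follows also from (11) and (12) that, for every $b$ of the first class, $s_b$ has poles at most on $p^b=0$.

**Step 2.** Let $a\in S$, let $b\ne a$ be of the first class, and suppose $g^{ab}\ne0$. Write $s_b=\ell+f$, where

$$\ell=-\frac{g^{aa}}{g^{ab}}\partial_b\pi_a,\qquad f=\frac{g^{aa}}{g^{ab}}D_b\pi_a .$$

The function $\ell$ is affine and does not contain $u_a$. By Step 1, equation (11) for $b$ takes the form

$$g^{bb}D_bf+(2p^b+c)f+N=0,\qquad c\in K,\quad N\in K[u],$$

and $\partial N/\partial u_a=2g^{ab}\ell+\partial_b(2g^{aa}\pi_a)=0$.

If $f\ne0$, its leading term is $-N^{\rm top}/(2p^b)$. The leading term of $\partial s_b/\partial u_a$ is then $g^{ab}N^{\rm top}/(2(p^b)^2)$. It has neither a zero nor a pole along $p^a=0$, because $N^{\rm top}$ does not contain $u_a$. Now $D_as_b=0$ gives

$$s_a=-\,\partial_as_b\Big/\frac{\partial s_b}{\partial u_a},$$

and every term on the right is regular along $p^a=0$. This contradicts $a\in S$.

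Hence $D_b\pi_a=0$. Also $s_b=\ell$, so $b\notin S$.

**Step 3.** Let $a\ne b$ both be of the second class. Use as variables $\pi=p^a/g^{aa}$ and $u'=(u_c)_{c\ne a}$, so that $G=g^{aa}\pi^2+G'(u')$. The derivation $\mathfrak d=\partial_a+\sigma_a\partial/\partial u_a$ kills $u'$, $G$ and $\sigma_b$. Thus

$$\mathfrak d\pi=-\frac{(\partial_ag^{aa})\pi^2+\partial_aG'}{2g^{aa}\pi},$$

where $\partial_aG'\ne0$ because $\sigma_a$ has a pole.

Therefore $\mathfrak d$ commutes with the reflection $\pi\mapsto-\pi$, and lowers any nonzero order in $\pi$ by exactly two. In particular it kills no nonzero odd function of $\pi$. So $\sigma_b$ is even, and its polar hyperplane $p^b=0$ is invariant under the reflection. Since $p^b$ equals $g^{ab}\pi$ plus a nonzero linear form in $u'$, we get $g^{ab}=0$.

Together with Step 2, this proves assertion 2.

**Step 4.** It remains to prove assertion 3 when $\mu=0$ or $g^{a\mu}=0$. In these cases $D_\mu\pi_a=\partial_\mu\pi_a$.

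Put $\pi=p^a/g^{aa}$ again. The double pole in the part of degree $e_a$ of $D_\mu s_a=0$ shows that $\partial_\mu\pi$ vanishes on $\pi=0$. As $\partial_\mu\pi$ does not contain $u_a$, it is zero. So $\partial_\mu\pi_a\in K$.

Now consider the middle term of (6). It is absent if $\mu=0$. It is a $K$-multiple of $s_\mu$ if $\mu\in S$, by what was just proved. Otherwise it is a polynomial with no term $u_a^2$. The coefficient of $u_a^2$ in the part of degree two of (6) therefore gives $S_{a\mu}g^{aa}=0$.

By assertion 4, the coefficient $2g^{aa}\partial_\mu\pi_a+S_{a\mu}g^{aa}$ of $s_a$ in (6) also vanishes. Hence $\partial_\mu\pi_a=0$. ▷

**3. The normal form.**

Replace $s_b$, $b\notin S$, by the affine functions of Lemma 3. Regard (4), (5) as a differential system for the unknowns $u_1,\dots,u_n$ and $s_a$, $a\in S$. Consider the relations

- $D_\mu s_b=0$ for $b\notin S$, $\mu\ne b$;
- $D_\mu\pi_a=0$ for $a\in S$, $\mu\ne a$;
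- equation (5) for the indices outside $S$.

The left side of each is a polynomial in $u$ plus a $K$-linear combination of the $s_a$, $a\in S$. They hold for the series, so by assertion 4 they hold identically. The remaining compatibility conditions are (6) for $a\in S$. These now have the same form, so they too hold identically.

Choose a coordinate box on which all these identities are valid. By the Frobenius theorem, the system has a local solution with arbitrary values of $u$ and $(s_a)_{a\in S}$ at any given point. Along it $\mathcal E$ depends only on $t$, so it yields a product solution of $P\psi=0$.

Renumber so that $S=\{1,\dots,m\}$, and put $r=n-m$. The $u_b$ with $b>m$ satisfy a closed affine system. Its general solution is

$$u_b=u_b^0(\omega_b)+i\sum_{j=1}^rk_j\vartheta_{bj}(\omega_b),\qquad k\in\mathbf C^r,$$

with a real invertible matrix $(\vartheta_{bj})$. By assertions 2 and 3, for $a\le m$ the function $u_a-\pi_a$ has the same form $u_a^0(\omega_a)+i\sum_j k_j\vartheta_{aj}(\omega_a)$, with real $\vartheta_{aj}$. Introduce

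$$y_a=\omega_a\ \ (a\le m),\qquad z_j=\sum_{c=1}^n\int\vartheta_{cj}\,d\omega_c,\qquad Q_1=\exp\sum_{c=1}^n\int u_c^0\,d\omega_c . \tag{13}$$

From now on $a\le m$. The solutions just constructed are

$$Q_1e^{ik\cdot z}\chi_0(t)\prod_a\chi_a(y_a), \tag{14}$$

with $\chi_a'/\chi_a=\pi_a$. Since $\pi_a$ vanishes for the product $Q_1e^{ik\cdot z}$, we have

$$Q_1^{-1}PQ_1=i\partial_t+\sum_ag^{aa}\partial_{y_a}^2+W(t,y,z,-i\partial_z),$$

where $W(t,y,z,k)$ is a polynomial of degree at most two in $k$.

Put $v_a=\chi_a''/\chi_a$. Then $\sum g^{aa}v_a+W$ depends only on $t$, while $k$ and the values of the $v_a$ at any one point are arbitrary. Differentiation in $z$ shows that $g^{aa}$ and $W$ do not depend on $z$.

Differentiation in $y_a$, together with the requirement that $v_a$ depend only on $y_a$, gives an affine Pfaffian system for $v$. It is solvable for all initial data, hence completely integrable. Its homogeneous part is real, and its inhomogeneous part is linear in $W$. Its general solution is therefore

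$$v_a=\sum_{j=1}^mF_{aj}(y_a)\lambda_j+f_a(y_a,k),$$

with $F$ real and invertible, and with $f_a$ of degree at most two in $k$ and having real quadratic part. Substituting back, we find

$$Q_1^{-1}PQ_1=i\partial_t+\sum_ag^{aa}(t,y)\Big(\partial_{y_a}^2-f_a(y_a,-i\partial_z)\Big)-f_0(t,-i\partial_z), \tag{15}$$

$$\sum_ag^{aa}F_{aj}(y_a)=T_j(t), \tag{16}$$

where $f_0$ is a polynomial of the same kind as the $f_a$.

Conversely, assume (15), (16). Then (14) is a solution whenever

$$i\chi_0'=\Big(f_0-\sum_jT_j\lambda_j\Big)\chi_0,\qquad \chi_a''=\Big(\sum_jF_{aj}\lambda_j+f_a\Big)\chi_a . \tag{17}$$

At a given point, choose $\lambda$ and the initial data so that $\chi_a=1$, $\chi_a'=\xi_a$, $\chi_a''=\xi_a^2$. Then $\lambda$ has degree at most two in $(\xi,k)$. By induction, $\partial_{y,z}^\alpha\psi/\psi$ at that point equals $(\xi,ik)^\alpha$ plus a polynomial of lower degree. These polynomials are linearly independent, so the family is complete.

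The open set fixed at the outset was arbitrary, and we arrive at the following result.

**Theorem 1.** *If the equation $P\psi=0$, with $P$ as in (3), has a complete family of product solutions, then near every point of a dense open set a transformation (13) brings $P$ to the form (15), (16). Conversely, for every operator of this form the product solutions (14), (17) are complete.*

The separation equations of [1] are the case $m=n=3$ of (17). So every equation separable in the sense of [1] is covered by our hypothesis.

## III. Separation of variables in the Schrödinger equation

For SE (1), the metric defined by (15) is flat at each instant. Its inverse is block diagonal, with entries $g^{aa}$ in the $y$-directions and the quadratic form

$$N(t,y;k)=\sum_ag^{aa}f_a^{(2)}(y_a,k)+f_0^{(2)}(t,k) \tag{18}$$

in the $z$-directions. Here $f^{(2)}$ denotes the quadratic part of $f$. We work on a small box and fix an instant $t_0$.

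The first lemma is the known normalization of ignorable coordinates (cf. [3]). We include a short proof.

**Lemma 4.** *For fixed $t$, the sections $z={\rm const}$ are flat. After a real linear change $z\mapsto(\theta_1,\dots,\theta_l,\zeta_1,\dots,\zeta_d)$ the metric is*

$$\sum_a\frac{dy_a^2}{g^{aa}}+\sum_{i=1}^l\rho_i(y)^2d\theta_i^2+|d\zeta|^2,$$

*where the $\rho_i>0$ are affine functions on a section, with orthonormal gradients.*

**Proof.** The section $z=z^0$ is the fixed set of the isometry $z\mapsto2z^0-z$, so it is a piece of an affine plane.

The fields $\partial_{y_a}$ are parallel in the normal bundle of a surface $y={\rm const}$. By the Ricci equation, the shape operators of that surface commute. Choose $z$ so that the $\partial_{z_j}$ form a common orthonormal eigenbasis at one point.

Each $\partial_{z_j}$ is a Killing field, hence affine in $\vec x$. At the chosen point its derivatives along the section are multiples of itself. On the section it is therefore a constant vector times an affine function $\rho_j$, and the $z$-part of the metric is $\sum\rho_j^2dz_j^2$.

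The curvature of the $(z_j,z_{j'})$-plane is $-\nabla\rho_j\cdot\nabla\rho_{j'}/(\rho_j\rho_{j'})$, and it vanishes. It remains to rescale each $z_j$ so that $|\nabla\rho_j|=1$ or $\rho_j=1$. ▷

The next lemma replaces the examination of eleven Stäckel matrices in [1] by an argument valid in all dimensions.

**Lemma 5.** *If (16) holds and $\sum dy_a^2/g^{aa}$ is flat for each $t$, then*

$$g^{aa}(t,y)=h_a(t)^{-2}g^{aa}(t_0,y),\qquad h_a>0,$$

*and $h_a=h_b$ whenever $g^{bb}(t_0,\cdot)$ depends on $y_a$.*

**Proof.** For any $T\in\mathbf C^m$, let $g^a(y,T)$ be the solution $g^{aa}$ of (16). It is linear in $T$. Differentiating (16) gives $\partial_ag^b=\gamma_{ba}g^a$, where $\gamma_{ba}=-\sum_jF_{aj}'(F^{-1})_{jb}$ does not depend on $T$. Put

$$\Gamma_{ba}=\partial_a\ln g^b=\gamma_{ba}\,g^a/g^b .$$

Lamé's formula for the sectional curvature of the $(y_a,y_b)$-plane becomes

$$4K_{ab}=\Big[-3\gamma_{ba}^2\frac{(g^a)^3}{(g^b)^2}+(2\partial_a\gamma_{ba}+3\gamma_{aa}\gamma_{ba})\frac{(g^a)^2}{g^b}\Big]+[a\leftrightarrow b]-\sum_{c\ne a,b}\gamma_{ac}\gamma_{bc}\frac{(g^c)^3}{g^ag^b}. \tag{19}$$

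The equations $(g^ag^b)^2K_{ab}=0$, for all $y$ and all $a\ne b$, define an algebraic subset of $\mathbf C^m$ containing every $T(t)$.

Let $T(t)\ne T(t')$ lie in one irreducible component of this set. Join them by an irreducible algebraic curve in the component, and let $\Sigma$ be its compact Riemann surface. Each $g^c(y,\cdot)$ is a nonzero meromorphic function on $\Sigma$, with poles in the finite set $\Pi$ of poles of $T$.

Consider the set formed by $\Pi$ and the zeros of all the $g^c(y,\cdot)$. For $y$ in a dense open set its cardinality is locally maximal. There, by Rouché's theorem and the residue formula, its points depend smoothly on $y$, and the orders of the $g^c$ at them are locally constant.

Suppose one of these points $\tau(y)$ moves, say $\partial_a\tau\ne0$. It lies outside $\Pi$. Let $n_c\ge0$ be the order of $g^c$ at it. Then $\Gamma_{ca}$ has a simple pole at $\tau(y)$ exactly when $n_c>0$.

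Since $\Gamma_{aa}=\gamma_{aa}$ is constant on $\Sigma$, we have $n_a=0$. Choose $b$ with $n_b>0$. From $\Gamma_{ba}=\gamma_{ba}g^a/g^b$ we get $\gamma_{ba}\ne0$ and $n_b=1$. The first term of (19) now has a double pole, whereas all other terms have at most simple poles. This contradicts $K_{ab}=0$.

So the divisors of the $g^c(y,\cdot)$ are locally constant in $y$, and the $\Gamma_{ba}(y,\cdot)$ are constant on $\Sigma$. By continuity, $\Gamma_{ba}(y,T(t))=\Gamma_{ba}(y,T(t'))$ for all $y$.

There are finitely many components. Hence $\Gamma_{ba}(y,T(t))$ takes finitely many values as $t$ varies and, being continuous, is independent of $t$. Both assertions follow from the two expressions for $\Gamma_{ba}$. ▷

We need three classical local facts about an orthogonal metric $\sum dq_a^2/g^{aa}$ [2, 12, 13].

- **(S1)** It is a Stäckel metric, that is, it satisfies (16) with constant $T$ for some invertible $(F_{aj}(q_a))$, if and only if $S_{ab}g^{cc}=0$ for all $c$ and all $a\ne b$.
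- **(S2)** For a Stäckel metric, a function $V$ has the form $\sum g^{aa}V_a(q_a)$ if and only if $S_{ab}V=0$ for all $a\ne b$.
- **(S3)** For a Stäckel metric with diagonal Ricci tensor, $\Delta q_a/g^{aa}$ depends only on $q_a$. Each $q_a$ can then be reparametrized so as to be harmonic.

**Lemma 6.** *After reparametrizing the $y_a$ and making a constant linear change $z\mapsto(\theta,\zeta)$, the coordinates are given by*

$$\vec x=\mathcal T(t)\begin{pmatrix}H(t)\,\vec Z\big(y,\ \theta+\kappa(t)\zeta\big)\\ L(t)\,\zeta\end{pmatrix}+\vec w(t), \tag{20}$$

*where $m+l+d=n$ and:*

(a) *$\vec Z(y,\theta)$ is an orthogonal Stäckel coordinate system of $\mathbf R^{n-d}$ with $\Delta y_a=0$, in which shifts of $\theta_1,\dots,\theta_l$ are rotations through those angles in mutually orthogonal planes;*

(b) *$\vec Z$ is a direct product of systems $\vec Z_J$ (possibly just one), and $H(t)$ multiplies each $\vec Z_J$ by a function $h_J(t)>0$;*

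(c) *$\mathcal T(t)$ is orthogonal, $L(t)$ is an invertible $d\times d$ matrix, $\kappa(t)$ is an $l\times d$ matrix, and $\vec w(t)$ is a vector, all real and smooth.*

**Proof.** Choose $\theta,\zeta,\rho_i$ by Lemma 4 at $t_0$, and write $k=(k_\theta,k_\zeta)$ with $k_\theta=(k_1,\dots,k_l)$.

Group the indices $a$ into classes $J$ having the same function $h_a=h_J$. By Lemma 5, a section is a product of flat factors with coordinates $y_J$. Formula (18) becomes

$$N=\sum_Jh_J^{-2}N_J(y_J;k)+f_0^{(2)}(t,k).$$

At $t_0$ this equals $\sum\rho_i^{-2}k_i^2+|k_\zeta|^2$. So $\rho_i^{-2}$ is a sum of functions of the separate groups $y_J$. Its mixed second derivatives in Cartesian coordinates of different factors vanish, which forces the affine function $\rho_i$ to depend on a single group $J(i)$. It follows that

$$N(t,y;k)=\sum_i(h_{J(i)}\rho_i)^{-2}k_i^2+C(t;k) \tag{21}$$

with a smooth quadratic form $C$ independent of $y$.

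Apply Lemma 4 at the instant $t$, and let $l'$ be the number of angles it gives. The affine functions on a section are the same as at $t_0$. We obtain a second expansion of $N$ in inverse squares of $l'$ affine functions. Its constant term is nonnegative of rank $r-l'$. Comparing the poles of these two rational expressions gives $l'=l$ and shows that the constant terms agree.

So $C$ is nonnegative of rank $d$. By (21) it is positive definite on $k_\theta=0$. Hence

$$C=\big|(L^T)^{-1}(k_\zeta-\kappa^Tk_\theta)\big|^2 \tag{22}$$

with smooth $L(t)$ and $\kappa(t)$.

On each factor, complete its functions $\rho_i$ to Cartesian coordinates, and replace each $\rho_i$ by the pair $(\rho_i\cos\theta_i,\rho_i\sin\theta_i)$. This defines $\vec Z_J$. By (21), (22), the column in (20) is a Cartesian coordinate system for the metric at time $t$. It therefore differs from $\vec x$ by a Euclidean motion.

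At $t_0$, formulas (16), (18) and facts (S1), (S2) give $S_{ab}g^{cc}=S_{ab}\rho_i^{-2}=0$. The conditions of (S1) involving a derivative in $\theta$ are trivial. So $\vec Z$ is a Stäckel system, and (S3) lets us make the $y_a$ harmonic. This reparametrization preserves the form (15), (16), once $Q$ is multiplied by suitable functions of the single variables $y_a$. ▷

We turn to the potentials. In the coordinates (20),

$$g^{aa}=|\nabla y_a|^2,\qquad \Delta=\sum_a g^{aa}\partial_{y_a}^2+N(t,y;\partial_z).$$

Let $\dot{\vec x}$ be the time derivative of (20) at fixed $y,z$, and put $\vec{\mathcal A}=\vec A-\frac12\dot{\vec x}$. The operator in (1) is

$$i\partial_t+\Delta+2i\vec{\mathcal A}\cdot\nabla+i\operatorname{div}\vec{\mathcal A}+\tfrac i2\nu(t)-A_0-|\vec A|^2, \tag{23}$$

where $\nu=\operatorname{div}\dot{\vec x}=\frac d{dt}\ln|\det H\det L|$.

A gauge transformation makes the factor that conjugates (23) into (15) positive, say $e^{R}$. The first-order part of the conjugated operator is $2(\nabla R+i\vec{\mathcal A})\cdot\nabla$. In (15) this part has no $y$-components, and its coefficients do not depend on $z$. Taking real and imaginary parts, we get

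$$R=c(t)\cdot z+c_0(t),\qquad \vec{\mathcal A}=\sum_j\mathcal A^j(t,y)\frac{\partial\vec x}{\partial z_j},\qquad \operatorname{div}\vec{\mathcal A}=0 .$$

The imaginary part of the zero-order term must also be independent of $z$, so $\dot c=0$. Conjugation by $e^R$ then only shifts $k$ by a constant and alters $f_0$. Hence (23) itself has the form (15).

Comparing the real parts of the terms of degree one and zero in $k$ yields

$$\vec A=\frac12\dot{\vec x}+\sum_{j=1}^{l+d}\Big(b_{0j}(t)+\sum_{a=1}^mb_{aj}(y_a)|\nabla y_a|^2\Big)\frac{\partial\vec x}{\partial z_j}, \tag{24}$$

$$A_0=V_0(t)+\sum_{a=1}^mV_a(y_a)|\nabla y_a|^2-|\vec A|^2, \tag{25}$$

with real functions $b_{0j},b_{aj},V_0,V_a$.

Conversely, take any data (a)–(c) and any such functions. Apply (S1), (S2) to the $y$-part of each $\vec Z_J$. This gives a block diagonal $F$ satisfying (16), and functions $c_{ai}(y_a)$ with $(h_{J(i)}\rho_i)^{-2}=\sum_ag^{aa}c_{ai}$. Then (23) has the form (15), where

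$$f_a=\sum_ic_{ai}k_i^2+2\sum_jb_{aj}k_j+V_a,\qquad f_0=C+2\sum_jb_{0j}k_j+V_0-\tfrac i2\nu \tag{26}$$

and $C$ is given by (22). This completes the proof of the main result.

**Theorem 2.** *Let $n\ge1$. If SE (1) has a complete family of solutions of the form (2), then near every point of a dense open set it is gauge equivalent to an SE with potentials (24), (25) in a coordinate system (20). Conversely, every SE with such potentials has the complete family of solutions*

$$\psi=e^{ik\cdot z}\chi_0(t)\prod_{a=1}^m\chi_a(y_a),\qquad z=(\theta,\zeta),$$

*determined by (17), (26).*

The systems $\vec Z$ are listed in [3, 4], so the classification is explicit in every dimension. For $n=3$ it consists of twenty-three families, which overlap for special choices of the free functions.

| $d$ | $l$ | System $\vec Z$ | Families |
|---|---|---|---|
| 0 | 0 | the eleven systems of $\mathbf R^3$ | 11 |
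| 0 | 1 | cylindrical, spherical, prolate spheroidal, oblate spheroidal, parabolic | 5 |
| 1 | 0 | plane Cartesian, polar, parabolic, elliptic | 4 |
| 1 | 1 | plane polar | 1 |
| 2 | 0 | a line | 1 |
| 3 | 0 | none | 1 |

The first row is the list of [1]. We claim no novelty for individual three-dimensional families (cf. [8]). The assertion is that no complete family of products can lead outside the list.

The velocity $\dot{\vec x}$ is a polynomial in $\vec x$ of degree at most two, and it is affine when $\kappa$ is constant. So for $l=d=0$ the magnetic field is uniform in every dimension. In general it is the sum of a field affine in $\vec x$ and a field invariant, at each instant, under the $l+d$ commuting motions $\partial_{z_j}$.

To see the role of the twist $\kappa$, take $n=3$ and $l=d=1$. Let $\rho,\phi$ be polar coordinates in the $(x_1,x_2)$-plane, and put

$$\vec A=\tfrac12\dot\kappa\,x_3(-x_2,x_1,0),\qquad A_0=V(\rho)-\tfrac14\dot\kappa^2\rho^2x_3^2 .$$

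The magnetic field is the quadrupole field $\frac12\dot\kappa(t)(-x_1,-x_2,2x_3)$, with arbitrary time dependence. The product solutions are

$$\psi=\chi(\rho)\exp i\Big(k_1(\phi-\kappa x_3)+k_2x_3-\lambda t-\int(k_2-\kappa k_1)^2dt\Big),$$

where $\chi''+\chi'/\rho=(k_1^2\rho^{-2}+V-\lambda)\chi$.

## IV. Separation of variables in the Hamilton–Jacobi equation

Consider the equation

$$\mathcal S_t+|\nabla\mathcal S+\vec A|^2+A_0=0. \tag{27}$$

Suppose it has a real complete integral

$$\mathcal S=\Theta(t,\vec x)+\varphi_0(t,\lambda)+\sum_{a=1}^n\varphi_a(\omega_a,\lambda),\qquad\det\Big\|\frac{\partial^2\varphi_a}{\partial\omega_a\partial\lambda_j}\Big\|\ne0. \tag{28}$$

No form of the separation equations is prescribed.

With $u_a=\varphi_a'$, equation (27) reads $\varphi_0'+\mathcal H=0$, where $\mathcal H$ has the same form as in Section II, with real coefficients. Hence $s_a=u_a'=-\partial_a\mathcal H/(2g^{aa}\pi_a)$. Since $u$ ranges over an open set, these rational functions satisfy (4) identically.

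Expand them in homogeneous terms. The series satisfy (5), (6) and (11) with $\mathcal E$ replaced by $\mathcal H$ and the term $D_as_a$ deleted. The proof of Lemma 3 applies with the corresponding terms omitted.

Make the change of coordinates (13), now with $k$ in place of $ik$ and with $\ln Q_1$ added to $\Theta$. The quantities $v_a=\pi_a^2$ fill an open set at each point, and $\sum g^{aa}v_a+W$ depends only on $t$. As in Section II, we obtain (16) and the classical normal form

$$\mathcal H=\sum_ag^{aa}\big(\pi_a^2+f_a(y_a,k)\big)+f_0(t,k).$$

Lemmas 4–6 use only the quadratic part, so they give (20). After $\Theta$ is removed by a gauge transformation, equation (27) in these coordinates is

$$\mathcal S_t+|\nabla\mathcal S|^2+2\vec{\mathcal A}\cdot\nabla\mathcal S+A_0+|\vec A|^2=0 .$$

Comparison with the normal form gives (24), (25).

Conversely, for these potentials a complete integral is

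$$\mathcal S=k\cdot z+\sum_a\int\Big(\sum_jF_{aj}\lambda_j-f_a\Big)^{1/2}dy_a-\int\Big(\sum_jT_j\lambda_j+\operatorname{Re}f_0\Big)dt .$$

The classical and quantum lists therefore coincide.

**Theorem 3.** *If equation (27) has a complete integral (28), then near every point of a dense open set its potentials are gauge equivalent to (24), (25). Conversely, all these potentials admit such an integral locally.*

## V. Concluding Remarks

For the equations of Theorem 2, the product solutions are also complete in $L^2$ on small boxes. Faierman's theorem [14] states that, for equations of the second type in (17) with smooth real coefficients on compact intervals and $\det F\ne0$, the products of Dirichlet eigenfunctions form an orthogonal basis of $L^2(|\det F|\,dy)$. Applying it for each real $k$ shows that a function orthogonal to all the products has zero Fourier transform in $z$. The algebraic and the Hilbert space notions of completeness thus lead to the same local list.

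Theorem 1 does not use flatness, and it applies to stationary problems on taking $\varphi_0=e^{-iEt}$. In particular, suppose a Schrödinger operator on a Riemannian manifold has an orthonormal eigenbasis whose members are products in some chart, up to a common factor. Then the operator has the separable form (15), (16) near every point of a dense open subset of the chart.

Two restrictions remain. The classification is local and holds on a dense open set. Also, as in [1], the coordinates are real and time is one of the separated variables.

## References

[1] R. Zhdanov and A. Zhalij, On separable Schrödinger equations, J. Math. Phys. **40** (1999), 6319; arXiv:math-ph/9911018.

[2] L. P. Eisenhart, Separable systems of Stäckel, Ann. of Math. **35** (1934), 284.

[3] E. G. Kalnins and W. Miller, Jr., Separation of variables on $n$-dimensional Riemannian manifolds. I, J. Math. Phys. **27** (1986), 1721.

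[4] A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Orthogonal separation of variables for spaces of constant curvature, arXiv:2212.01605.

[5] V. N. Shapovalov, Separation of variables in a second-order linear differential equation, Differ. Uravn. **16** (1980), 1864.

[6] T. H. Koornwinder, A precise definition of separation of variables, Report TW 194/79, Mathematisch Centrum, Amsterdam, 1979.

[7] S. Benenti, C. Chanu and G. Rastelli, Variable separation for natural Hamiltonians with scalar and vector potentials on Riemannian manifolds, J. Math. Phys. **42** (2001), 2065.

[8] V. N. Shapovalov and N. B. Sukhomlin, Separation of variables in the nonstationary Schrödinger equation, Soviet Phys. J. **17** (1974), 1718.

[9] E. G. Kalnins and W. Miller, Jr., $R$-separation of variables for the time-dependent Hamilton–Jacobi and Schrödinger equations, J. Math. Phys. **28** (1987), 1005.

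[10] A. Zhalij, On separable Pauli equations, arXiv:math-ph/0203001.

[11] The Stacks Project, Cohomology of Schemes, section "Devissage of coherent sheaves", Tag 01YF.

[12] T. Levi-Civita, Sulla integrazione della equazione di Hamilton–Jacobi per separazione di variabili, Math. Ann. **59** (1904), 383.

[13] S. Benenti, C. Chanu and G. Rastelli, Remarks on the connection between the additive separation of the Hamilton–Jacobi equation and the multiplicative separation of the Schrödinger equation. I, J. Math. Phys. **43** (2002), 5183.

[14] M. Faierman, The completeness and expansion theorems associated with the multi-parameter eigenvalue problem in ordinary differential equations, J. Differential Equations **5** (1969), 197.
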